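\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage[square]{natbib}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{examples}[theorem]{Examples}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Tth}{\mathscr{T}}
\newcommand{\hT}{\widehat{T}}
\newcommand{\mT}{\mathbb{T}}
\newcommand{\mV}{\mathbb{V}}
\newcommand{\mW}{\mathbb{W}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mD}{\mathbb{D}}
\newcommand{\SET}{\mathsf{Set}}
\newcommand{\Cat}[1]{#1\text{-}\mathsf{Cat}}
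\newcommand{\Repr}[1]{#1\text{-}\mathsf{ReprCat}}
\newcommand{\Cocts}[1]{#1\text{-}\mathsf{CoCts}}
\newcommand{\Cts}[1]{#1\text{-}\mathsf{Cts}}
\newcommand{\Dist}[1]{#1\text{-}\mathsf{Dist}}
\newcommand{\relto}{\mathrel{\relbar\joinrel\mapstochar\joinrel\rightarrow}}
\newcommand{\mate}[1]{\ulcorner #1\urcorner}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sep}{\mathrm{sep}}

\title{The enriched Vietoris monad for arbitrary lax extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hofmann constructed a Vietoris monad of Kock-Z\"oberlein type on the $\Tth$-categories, and on the representable $\Tth$-categories, of a strict topological theory with $T1=1$. He also showed that its algebras on the latter are the duals of the separated totally cocomplete $\Tth$-categories. We construct both monads and prove the duality for every lax extension of every monad on $\SET$, over any unital quantale. In this generality the second monad need not be a restriction of the first. We show that it is one, with Kleisli morphisms composing as distributors, exactly when the extension preserves composition and the multiplication is natural in the sense of distributors. In particular, the hypothesis $T1=1$ is superfluous, whereas strictness is necessary: for ultrafilters and a left-continuous t-norm, the Vietoris monad restricts to representable spaces if and only if the t-norm is continuous.
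\end{abstract}

\maketitle

\section*{Introduction}

The down-sets of an ordered set $X$ form its free cocompletion $PX$, and the up-sets, ordered by reverse inclusion, form its free completion $VX$. Both constructions are monads of Kock-Z\"oberlein type, and reversing the order identifies their algebras. In \citep{Hof14} this picture is carried over to $\Tth$-categories, which include topological and approach spaces. For a strict topological theory $\Tth=(\mT,\V,\xi)$ with $T1=1$, the main results of that paper are the following.
\begin{itemize}
\item[(H1)] The dual $VX=(\V^X)^\op$ of a function space defines a monad $\mV$ of Kock-Z\"oberlein type on $\Cat{\Tth}$, whose algebras are the separated complete $\Tth$-categories.
\item[(H2)] This monad restricts to the category $\Repr{\Tth}$ of representable $\Tth$-categories, and its Kleisli morphisms there are $\V$-distributors, with the usual identities and composition.
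\item[(H3)] Duality identifies the algebras of the restricted monad with the separated totally cocomplete $\Tth$-categories, that is, with the algebras of the presheaf monad $\mP$ on $\Cat{\Tth}$.
\end{itemize}
For topological spaces, (H3) yields the description of continuous lattices as Vietoris algebras in \citep{Wyl81}.

The usual definition of a $\Tth$-category needs much less, namely a lax extension $\hT$ of $\mT$ to $\V$-relations \citep{Sea05,HST14}. The condition $T1=1$ excludes the word monad, hence multicategories. Strictness excludes the ultrafilter monad over $[0,1]$ as soon as the tensor is discontinuous. Non-symmetric extensions and non-commutative quantales are left out as well.

Our aim is to remove all of these hypotheses. For an \emph{arbitrary} lax extension we prove (H1), construct monads $\mW$ on $\Repr{\Tth}$ and $\mP$ on $\Cat{\Tth}$, both of Kock-Z\"oberlein type, and prove (H3) in the form
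\[
 (\Cat{\Tth})^{\mP}\cong(\Repr{\Tth^\circ})^{\mW},
\]
where $\Tth^\circ$ is obtained from $\Tth$ by transposing relations. Statement (H2) is false in general, and we determine its exact range: it holds if and only if
\[
 \hT(s\cdot r)=\hT s\cdot\hT r\qquad\text{and}\qquad \hT r\cdot m=\hT 1\cdot m\cdot\hT\hT r
\]
for all composable $\V$-relations $r$ and $s$. In that case $\mW$ is the restriction of $\mV$, and both are given by Hofmann's formula. The two equations hold in every strict topological theory, whatever $T1$ is.

The proof in \citep{Hof14} that $(\V^X)^\op$ is transitive uses the first of these equations. We replace the function space by the least solution of three inequalities, which say how a family of $\V$-valued subsets of $X$ may converge. Adding two further inequalities produces $WX$.

Several parts of this picture are known under stronger assumptions. The presheaf monad and the characterisation of injective $\Tth$-categories are due to \citep{Hof11} for strict topological theories; presheaf monads of associative lax extensions are studied in \citep{HST14,HS15}. \citet{Gar20} obtains the Vietoris monad on compact Hausdorff spaces from a weak distributive law in the sense of \citep{Boh10}. His method does not need $T1=1$. It gives a monad on $\SET^\mT$, and a description of its algebras, whenever $\hT$ is a functor extending $T$ and $m$ is natural. Sufficient conditions for lifting Yoneda embeddings to algebras are given in \citep{Kou15}. To our knowledge, the constructions for arbitrary lax extensions and the necessity results below are new.

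We proceed in the following order.
\begin{itemize}
\item Sections \ref{sect:setting} to \ref{sect:complete} fix the notation and collect the facts we need about representable and complete $\Tth$-categories.
\item Section \ref{sect:V} constructs $\mV$ (Theorem \ref{thm:V}). Its unit is fully faithful under either of two conditions, but not always: Example \ref{ex:four} is a $\Tth$-category with four points which embeds in no complete one.
\item Section \ref{sect:W} constructs $\mW$ and describes its algebras (Theorem \ref{thm:W}).
\item Section \ref{sect:dual} constructs $\mP$ and proves the duality, including the analogue of Wyler's theorem (Theorem \ref{thm:dual}).
\item Section \ref{sect:Kleisli} proves the criterion for (H2) (Theorem \ref{thm:sharp}). For topological theories in the lax sense of \citep{Hof07} which are normalised at the units, we show that $\mV$ restricts if and only if the theory is strict (Theorem \ref{thm:strict}).
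\end{itemize}

\section{The setting}\label{sect:setting}

Throughout, $\mT=(T,e,m)$ is a monad on $\SET$ and $\V=(\V,\otimes,k)$ is a unital quantale with $k\ne\bot$, not necessarily commutative. We omit the indices of $e$, $m$ and $1$ when the context determines them. A general reference for I--III is \citep[Chapter III]{HST14}.

\subsection*{I}
A $\V$-relation $r:X\relto Y$ is a map $X\times Y\to\V$. Relations are ordered pointwise and composed by $(s\cdot r)(x,z)=\bigvee_y r(x,y)\otimes s(y,z)$. A map $f$ is identified with its graph, which is left adjoint to its transpose $f^\circ$. Note that $(g^\circ\cdot r\cdot f)(x,y)=r(f(x),g(y))$. Liftings and extensions are defined by
\[
 t\cdot r\le s\iff r\le t\bs s\iff t\le s/r .
\]
We use without comment the rules
\begin{align*}
 (t\cdot r)\bs s&=r\bs(t\bs s), & (t\cdot g)\bs(s\cdot f)&=g^\circ\cdot(t\bs s)\cdot f,\\
 s/(r\cdot f^\circ)&=(s\cdot f)/r, & (g^\circ\cdot s)/(f^\circ\cdot r)&=g^\circ\cdot(s/r)\cdot f,
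\end{align*}
where $f$ and $g$ are maps.

\subsection*{II}
A \emph{lax extension} of $\mT$ assigns to each $r:X\relto Y$ a relation $\hT r:TX\relto TY$, monotonically in $r$, so that
\begin{gather*}
 Tf\le\hT f,\qquad (Tf)^\circ\le\hT(f^\circ),\qquad \hT s\cdot\hT r\le\hT(s\cdot r),\\
 e\cdot r\le\hT r\cdot e,\qquad m\cdot\hT\hT r\le\hT r\cdot m .
\end{gather*}
These axioms imply
\begin{equation}\label{eq:whisker}
 \hT(g^\circ\cdot r\cdot f)=(Tg)^\circ\cdot\hT r\cdot Tf .
\end{equation}
\emph{We fix such a triple $\Tth=(\mT,\V,\hT)$ and assume nothing more unless we say so.}

Transposition reverses composition, provided that the tensor of $\V$ is reversed too. Hence $r\mapsto(\hT(r^\circ))^\circ$ is a lax extension of $\mT$ over the reversed quantale. We denote the resulting triple by $\Tth^\circ$.

The following conditions, required for all $r$ and $s$, will occur as explicit hypotheses:
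\begin{align}
 \hT(s\cdot r)&=\hT s\cdot\hT r,\tag{C}\label{C}\\
 \hT r\cdot m&=\hT1\cdot m\cdot\hT\hT r,\tag{N}\label{N}\\
 m^\circ\cdot\hT r&=\hT\hT r\cdot m^\circ\cdot\hT1.\tag{N$^\circ$}\label{No}
\end{align}
In each of them ``$\ge$'' is automatic, and \eqref{No} for $\Tth$ is \eqref{N} for $\Tth^\circ$.

\begin{examples}\label{ex:theories}
(1) In a \emph{topological theory} in the sense of \citep{Hof07}, $\V$ is commutative, $T$ preserves weak pullbacks, and the naturality squares of $m$ are weak pullbacks. One is also given $\xi:T\V\to\V$ such that $\varphi\mapsto\xi\cdot T\varphi$ commutes with direct images of $\V$-valued functions and, pointwise,
\[
 1\le\xi\cdot e,\quad k\le\xi\cdot Tk,\quad \xi\cdot T\xi\le\xi\cdot m,\quad
 (\xi\cdot T\pi_1)\otimes(\xi\cdot T\pi_2)\le\xi\cdot T(\otimes).
\]
The theory is \emph{strict} if all four are equalities; we call it \emph{normalised} if the first two are. Let $T_\xi r$ be the direct image of $\xi\cdot Tr$ along $T(X\times Y)\to TX\times TY$. By \citep[Section 3]{Hof07}, $T_\xi$ is a lax extension with $\Tth^\circ=\Tth$. If the third inequality is an equality, then $m\cdot T_\xi T_\xi r=T_\xi r\cdot m$, so that \eqref{N} and \eqref{No} hold. If the fourth is an equality, then \eqref{C} holds.

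(2) A lax extension is \emph{associative} if it satisfies \eqref{C} and $m^\circ\cdot\hT r=\hT\hT r\cdot m^\circ$ \citep[Proposition III.1.9.4]{HST14}. It then satisfies \eqref{No}.
\end{examples}

\subsection*{III}
A \emph{$\Tth$-category} is a set $X$ with a relation $a:TX\relto X$ such that $1\le a\cdot e$ and $a\cdot\hT a\le a\cdot m$. Its underlying $\V$-category is $X_0=(X,a_0)$, where $a_0=a\cdot e$. Composing the second axiom with $e_{TX}$ and with $Te_X$ gives
\begin{equation}\label{eq:unit}
 a_0\cdot a=a=a\cdot\hT a_0=a\cdot\hT1 .
\end{equation}
The structures of $\Tth$-categories named $X$ and $Y$ are denoted by $a$ and $b$. A map $f:X\to Y$ is a \emph{$\Tth$-functor} if $a\le f^\circ\cdot b\cdot Tf$, and it is \emph{fully faithful} if equality holds. This defines the category $\Cat{\Tth}$.

For maps $f,g:Z\to X$ we write $f\preceq g$ if $k\le a_0(f(z),g(z))$ for all $z$; equivalently, if $g\le a_0\cdot f$. By \eqref{eq:unit},
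\begin{equation}\label{eq:order}
 f\preceq g\quad\Longrightarrow\quad a\cdot Tg\le a\cdot Tf\ \text{ and }\ f^\circ\cdot a\le g^\circ\cdot a .
\end{equation}
The associated equivalence relation is $\simeq$, and $X$ is \emph{separated} if $\simeq$ is equality. We call $X$ a \emph{retract} of $Y$ if there are $\Tth$-functors $i:X\to Y$ and $p:Y\to X$ with $p\cdot i\simeq1$. Then $i$ is fully faithful, by \eqref{eq:order}.

\subsection*{IV}
A monad $\mD=(D,h,w)$ on a category enriched in preordered sets is of \emph{Kock-Z\"oberlein type} if $D$ is locally monotone and $h_{DX}\dashv w_X\dashv Dh_X$ for all $X$, or if this holds after reversing the order. We recognise such monads by a form of their description through Kan extensions (see \citep{Koc95,MW12}).

\begin{lemma}\label{lem:KZ}
Let $\mathsf C$ be enriched in preordered sets, and let $\mathsf A$ be a subcategory such that $\mathsf C(X,A)$ is anti-symmetric whenever $A$ is in $\mathsf A$. Suppose that the inclusion has a left adjoint $D$ with unit $h$, and write $\tilde f:DX\to A$ for the extension in $\mathsf A$ of $f:X\to A$. Assume:
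\begin{enumerate}
\item[(a)] if $g:DX\to A$ is in $\mathsf C$ and $g\cdot h_X\preceq f$, then $g\preceq\tilde f$;
\item[(b)] if $p:A\to X$ has a section in $\mathsf C$ and $A$ is in $\mathsf A$, then $X$ is in $\mathsf A$;
\item[(c)] if $p$ has a section in $\mathsf C$, and $p$ and $g\cdot p$ are in $\mathsf A$, then $g$ is in $\mathsf A$.
\end{enumerate}
Then the induced monad $\mD$ is of Kock-Z\"oberlein type and $\mathsf A\cong\mathsf C^{\mD}$. Every $p:DX\to X$ with $p\cdot h_X\simeq1$ is right adjoint to $h_X$.
\end{lemma}
\begin{proof}
Since $Df$ is the extension of $h\cdot f$, (a) shows that $D$ is locally monotone and that $h_{DX}\preceq Dh_X$. If $p\cdot h_X\simeq1$, then $h_X\cdot p=Dp\cdot h_{DX}\preceq Dp\cdot Dh_X\simeq1$. In particular $h_{DX}\dashv w_X$. Also $Dh_X\cdot w_X=w_{DX}\cdot DDh_X\succeq w_{DX}\cdot Dh_{DX}=1$, so $w_X\dashv Dh_X$.

If $(X,p)$ is an algebra, then $X$ is in $\mathsf A$ by (b), and $p=\tilde 1_X$ because both are right adjoint to $h_X$. A morphism $g:(X,p)\to(Y,q)$ of algebras satisfies $g\cdot p=q\cdot Dg$, so it is in $\mathsf A$ by (c).
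\end{proof}

\section{Representable $\Tth$-categories and their duals}\label{sect:repr}

This section adapts material from \citep{Tho09} and \citep[Section 2]{Hof14} to our setting.

\begin{lemma}\label{lem:alpha}
Let $(X,a_0)$ be a $\V$-category and $\alpha:TX\to X$ a map with $\alpha\cdot e\simeq1$. Then $a=a_0\cdot\alpha$ is a $\Tth$-category structure if and only if
\[
 \hT a_0\le\alpha^\circ\cdot a_0\cdot\alpha\qquad\text{and}\qquad\alpha\cdot m\preceq\alpha\cdot T\alpha .
\]
In this case $a\cdot\hT a=a\cdot T\alpha$. A map $f:(X,a_0\cdot\alpha)\to(Y,b_0\cdot\beta)$ between such $\Tth$-categories is a $\Tth$-functor if and only if it is a $\V$-functor and $\beta\cdot Tf\preceq f\cdot\alpha$.
\end{lemma}
\begin{proof}
The first condition says that $a\cdot\hT a_0=a$, which is necessary by \eqref{eq:unit}. If it holds, then $a\cdot\hT a=a\cdot\hT a_0\cdot T\alpha=a_0\cdot\alpha\cdot T\alpha$. This is below $a_0\cdot\alpha\cdot m$ exactly when the second condition holds. Finally, $f\cdot a_0\cdot\alpha\le b_0\cdot\beta\cdot Tf$ is equivalent to the conjunction of $f\cdot a_0\le b_0\cdot f$ and $f\cdot\alpha\le b_0\cdot\beta\cdot Tf$.
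\end{proof}

\begin{definition}
A $\Tth$-category $X$ is \emph{representable} if $a=a_0\cdot\alpha$ for a map $\alpha:TX\to X$ with $\alpha\cdot m\simeq\alpha\cdot T\alpha$. A $\Tth$-functor $f$ between representable $\Tth$-categories is a \emph{pseudo-homomorphism} if $\beta\cdot Tf\simeq f\cdot\alpha$. These form the category $\Repr{\Tth}$.
\end{definition}

The map $\alpha$ is unique up to $\simeq$ and satisfies $\alpha\cdot e\simeq1$. By Lemma \ref{lem:alpha}, $X$ is representable if and only if $a=a_0\cdot\alpha$ for some $\alpha$ and $a\cdot\hT a=a\cdot m$. This is the characterisation of representability proved in \citep{Hof14}.

The conditions on $(a_0,\alpha)$ are invariant under transposition. Hence the \emph{dual} $X^\op=(X,a_0^\circ\cdot\alpha)$ is a representable $\Tth^\circ$-category, and we obtain an isomorphism
\[
 (-)^\op:\Repr{\Tth}\to\Repr{\Tth^\circ}
\]
which reverses $\preceq$.

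Every $\V$-category $(C,q)$ gives a representable $\Tth$-category $TC=(TC,\hT q\cdot m)$. For a set $Z$ we write $FZ=(TZ,\hT1\cdot m)$.

\begin{proposition}\label{prop:M}
For every $\Tth$-category $X$ there is a representable $\Tth$-category $MX=(TX,q\cdot m)$ with the following properties. The map $e:X\to MX$ is a $\Tth$-functor. For every $\Tth$-functor $f:X\to Y$ with $Y$ separated and representable, $f'=\beta\cdot Tf$ is the unique pseudo-homomorphism $MX\to Y$ with $f'\cdot e=f$.
\end{proposition}
\begin{proof}
The $\V$-category structures $q$ on $TX$ with $a\le e^\circ\cdot q$ and $\hT q\le m^\circ\cdot q\cdot m$ are closed under infima. Let $q$ be the least one. Then $MX$ is representable by Lemma \ref{lem:alpha}, and $e$ is a $\Tth$-functor.

As $Y$ is separated, $(Y,\beta)$ is a $\mT$-algebra, and $f'$ is the unique $\mT$-homomorphism extending $f$. The $\V$-category structure $q'={f'}^\circ\cdot b_0\cdot f'$ satisfies $e^\circ\cdot q'=f^\circ\cdot b\cdot Tf\ge a$ and
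\[
 \hT q'\le(\beta\cdot Tf')^\circ\cdot b_0\cdot\beta\cdot Tf'=m^\circ\cdot q'\cdot m .
\]
So $q\le q'$, that is, $f'$ is a $\V$-functor.
\end{proof}

\section{Complete $\Tth$-categories}\label{sect:complete}

\begin{definition}
Let $X$ be a $\Tth$-category and $Z$ a set. An \emph{infimum} of $t:Z\relto X$ is a map $\inf t:Z\to X$ with
\[
 (\inf t)^\circ\cdot a=t\bs a .
\]
We call $X$ \emph{complete} if all infima exist. A $\Tth$-functor $f$ between complete $\Tth$-categories is \emph{continuous} if $f\cdot\inf t\simeq\inf(f\cdot t)$ for all $t$.
\end{definition}

Infima are unique up to $\simeq$ and are computed separately at each $z\in Z$. The limit of a diagram $d$ with weight $\varphi$ in \citep[Section 5]{Hof14} is our $\inf(d\cdot\varphi)$. Since every $\V$-valued function on a discrete $\Tth$-category is a weight there, the two notions of completeness agree in that setting.

Composing with $e$ shows that $\inf t$ is also the infimum in $X_0$. The definition and \eqref{eq:unit} give, for maps $g$,
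\begin{gather}
 (\inf t)\cdot r\le a_0\cdot g\iff t\cdot r\le a_0\cdot g,\qquad\qquad
 g\preceq\inf t\iff t\le a_0\cdot g,\label{eq:inf1}\\
 \inf g\simeq g,\qquad \inf(a_0\cdot t)\simeq\inf t,\qquad \inf((\inf t)\cdot r)\simeq\inf(t\cdot r).\label{eq:inf2}
\end{gather}
By \eqref{eq:inf1}, every $\V$-functor $f$ between complete $\Tth$-categories satisfies $f\cdot\inf t\preceq\inf(f\cdot t)$.

\begin{lemma}\label{lem:complete}
A $\Tth$-category $X$ is complete if and only if $X_0$ is a complete $\V$-category and $a=a_0\cdot\alpha$ for some map $\alpha$.
\end{lemma}
\begin{proof}
Let $X$ be complete and put $\alpha=\inf a$. Then $a\le a_0\cdot\alpha$ by \eqref{eq:inf1}. From $\alpha^\circ\cdot a=a\bs a\ge1$ we get $\alpha\le a$, hence $a_0\cdot\alpha\le a$. For the converse, compose $l^\circ\cdot a_0=t\bs a_0$ with $\alpha$.
\end{proof}

\begin{lemma}\label{lem:retract}
Let $X$ be a retract of a complete $\Tth$-category $Y$, by means of $i$ and $p$. Then $X$ is complete, and $\inf t\simeq p\cdot\inf(i\cdot t)$.
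\end{lemma}
\begin{proof}
Put $l=\inf(i\cdot t)$. As $i$ is fully faithful,
\[
 t\bs a=(i\cdot t)\bs(b\cdot Ti)=l^\circ\cdot b\cdot Ti\le(p\cdot l)^\circ\cdot a\cdot T(p\cdot i)=(p\cdot l)^\circ\cdot a .
\]
On the other hand, $t\le a_0\cdot p\cdot i\cdot t\le a_0\cdot p\cdot b_0\cdot l\le a_0\cdot p\cdot l$. Hence $t\cdot(p\cdot l)^\circ\cdot a\le a$.
\end{proof}

\section{The Vietoris monad}\label{sect:V}

Think of $t:Z\relto X$ as a family of subsets of a topological space $X$. Along an ultrafilter on $Z$, the family converges to the set of those points each of whose neighbourhoods meets almost all members. The next definition lists the properties of this operation that we need.

\begin{definition}
An \emph{adherence} $\mu$ on a $\Tth$-category $X$ assigns to each $t:Z\relto X$, for every set $Z$, a relation $t^\mu:TZ\relto X$ such that
\begin{enumerate}
\item[(A1)] $a\le1_X^\mu$;
\item[(A2)] $t\cdot r\le t'$ implies $t^\mu\cdot\hT r\le{t'}^\mu$;
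\item[(A3)] $t^{\mu\mu}\le t^\mu\cdot m$.
\end{enumerate}
The \emph{closure} of $t$ is $\ol t=t^\mu\cdot e$, and $t$ is \emph{closed} if $\ol t=t$.
\end{definition}

By (A2), $t^\mu$ is monotone in $t$. For a map $f$, (A2) gives $t^\mu\cdot Tf\le(t\cdot f)^\mu$ and $(t\cdot f)^\mu\cdot(Tf)^\circ\le t^\mu$. Therefore
\[
 (t\cdot f)^\mu=t^\mu\cdot Tf\qquad\text{and}\qquad\ol{t\cdot f}=\ol t\cdot f .
\]
In particular, $\mu$ is determined by its value at the evaluation relation $\V^X\relto X$, where $\V^X$ is the set of all functions. So the adherences on $X$ form a set.

This set is closed under pointwise infima, including the empty one. For (A1) and (A2) this is clear. For (A3), if $\mu=\bigwedge_i\mu_i$, then monotonicity gives $t^{\mu\mu}\le t^{\mu_i\mu_i}\le t^{\mu_i}\cdot m$ for each $i$. Hence \emph{there is a least adherence} on $X$, which we write as $t\mapsto t^\sharp$.

\begin{lemma}\label{lem:closure}
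Every adherence $\mu$ has the following properties.
\begin{enumerate}
\item $a\cdot\hT t\le t^\mu$ and $t\le a_0\cdot t\le\ol t$.
\item $(\ol t)^\mu=t^\mu$, and both $t^\mu$ and $\ol t$ are closed.
\item $\ol t\cdot r\le\ol{t\cdot r}$. Hence $\ol{\ol t\cdot r}=\ol{t\cdot r}$, and $\ol t\bs s=t\bs s$ for closed $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $a\cdot\hT t\le1^\mu\cdot\hT t\le t^\mu$; now compose with $e$. (2) Composing (A3) with $Te$ gives $(\ol t)^\mu\le t^\mu$, and composing it with $e_{TZ}$ gives $\ol{t^\mu}\le t^\mu$. The rest follows from (1). (3) We have $t^\mu\cdot e\cdot r\le t^\mu\cdot\hT r\cdot e\le(t\cdot r)^\mu\cdot e$.
\end{proof}

Let $V_\mu X$ be the set of closed relations $1\relto X$, and let $\eps:V_\mu X\relto X$ be evaluation. A relation $t:Z\relto X$ is closed if and only if $t=\eps\cdot\mate t$ for a map $\mate t:Z\to V_\mu X$, which is then unique. Put
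\[
 c=\eps\bs\eps^\mu,\qquad \nu=\mate{\eps^\mu}:TV_\mu X\to V_\mu X,\qquad h=\mate{\,\ol{1_X}\,}:X\to V_\mu X .
\]

\begin{proposition}\label{prop:Vmu}
$(V_\mu X,c)$ is a separated complete $\Tth$-category, with $c_0=\eps\bs\eps$ and $c=c_0\cdot\nu$. The map $h$ is a $\Tth$-functor, and it is fully faithful if and only if $1^\mu=a$. Moreover,
\begin{equation}\label{eq:formulas}
 \eps\cdot\nu\cdot Tg=(\eps\cdot g)^\mu,\qquad \eps\cdot\inf r=\ol{\eps\cdot r},\qquad \inf(h\cdot\eps)=1
\end{equation}
for all maps $g$ and relations $r$ with codomain $V_\mu X$.
\end{proposition}
\begin{proof}
We have $c\cdot e=\eps\bs\ol\eps=\eps\bs\eps\ge1$. The underlying order is the reversed pointwise order, which is anti-symmetric. Since $\eps\cdot c\le\eps^\mu$, (A2) and (A3) give
\[
 \eps\cdot c\cdot\hT c\le\eps^\mu\cdot\hT c\le\eps^{\mu\mu}\le\eps^\mu\cdot m,
\]
that is, $c\cdot\hT c\le c\cdot m$. The equation $\eps\cdot\nu=\eps^\mu$ gives $c=c_0\cdot\nu$ and the first formula. By Lemma \ref{lem:closure},
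\[
 \mate{\,\ol{\eps\cdot r}\,}^\circ\cdot c=\ol{\eps\cdot r}\,\bs\eps^\mu=(\eps\cdot r)\bs\eps^\mu=r\bs c .
\]
This proves completeness and the second formula. The third follows from $\ol{\ol1\cdot\eps}=\eps$. Finally, $h^\circ\cdot c\cdot Th=\ol1\bs1^\mu=1^\mu\ge a$.
\end{proof}

The key point is that every $\Tth$-functor into a complete $\Tth$-category induces an adherence. The calculation showing that $\tilde f$ below is a $\Tth$-functor is of the kind used for the maximum theorems of \citep{Kou18}.

\begin{lemma}\label{lem:extend}
Let $f:X\to Y$ be a $\Tth$-functor with $Y$ complete, and put $\lambda(t)=\inf(f\cdot t)$. Then
\[
 t^f=f^\circ\cdot b\cdot T(\lambda(t))
\]
defines an adherence on $X$. If $\mu$ is an adherence with $t^\mu\le t^f$ for all $t$, then:
\begin{enumerate}
\item $\lambda(\ol t)\simeq\lambda(t)$, where the closure is that of $\mu$;
\item $\tilde f=\lambda(\eps):V_\mu X\to Y$ is a continuous $\Tth$-functor with $\tilde f\cdot h\simeq f$;
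\item every $\V$-functor $g:V_\mu X\to Y$ with $g\cdot h\preceq f$ satisfies $g\preceq\tilde f$, and $g\simeq\tilde f$ if $g$ is continuous and $g\cdot h\simeq f$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $\lambda(1)\simeq f$, we have $1^f=f^\circ\cdot b\cdot Tf\ge a$. Put $l=\lambda(t)$. If $t\cdot r\le t'$ and $l'=\lambda(t')$, then $f\cdot t\cdot r\le b_0\cdot l'$, so $l\cdot r\le b_0\cdot l'$ by \eqref{eq:inf1}. Hence
\[
 b\cdot Tl\cdot\hT r\le b\cdot\hT(b_0\cdot l')=b\cdot Tl',
\]
which gives (A2). Write $b=b_0\cdot\beta$ by Lemma \ref{lem:complete}. From $f\cdot t^f\le b_0\cdot\beta\cdot Tl$ we get $\beta\cdot Tl\preceq\lambda(t^f)$. By \eqref{eq:order} and Lemma \ref{lem:alpha},
\[
 t^{ff}\le f^\circ\cdot b\cdot T\beta\cdot TTl\le f^\circ\cdot b\cdot m\cdot TTl=t^f\cdot m .
\]
This is (A3).

(1) Since $f\cdot\ol t\le f\cdot t^f\cdot e\le b_0\cdot\lambda(t)$, we have $\lambda(t)\preceq\lambda(\ol t)$. The converse follows from $t\le\ol t$.

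(2) We have $f\cdot\eps\cdot c\le f\cdot\eps^f\le b\cdot T\tilde f$. Therefore $c\le(f\cdot\eps)\bs(b\cdot T\tilde f)=\tilde f^\circ\cdot b\cdot T\tilde f$. By (1), \eqref{eq:inf2} and \eqref{eq:formulas},
\[
 \tilde f\cdot h\simeq\lambda(\ol1)\simeq f\qquad\text{and}\qquad
 \tilde f\cdot\inf r\simeq\lambda(\ol{\eps\cdot r})\simeq\lambda(\eps\cdot r)\simeq\inf(\tilde f\cdot r).
\]

(3) We have $g=g\cdot\inf(h\cdot\eps)\preceq\inf(g\cdot h\cdot\eps)\preceq\inf(f\cdot\eps)$. Both steps are equivalences if $g$ is continuous and $g\cdot h\simeq f$.
\end{proof}

We put $VX=V_\sharp X$.

\begin{theorem}\label{thm:V}
For every lax extension, $h:X\to VX$ is the unit of a monad $\mV=(V,h,w)$ of Kock-Z\"oberlein type on $\Cat{\Tth}$. Its Eilenberg--Moore category is the category of separated complete $\Tth$-categories and continuous $\Tth$-functors.
\end{theorem}
\begin{proof}
We apply Lemma \ref{lem:KZ}. Since $\sharp$ is the least adherence, Lemma \ref{lem:extend} provides the left adjoint and condition (a). Condition (b) follows from Lemma \ref{lem:retract}; separatedness is inherited because a section is injective. For (c), let $p\cdot i=1$, with $p$ and $g\cdot p$ continuous. Then
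\[
 g\cdot\inf t=g\cdot p\cdot\inf(i\cdot t)=\inf(g\cdot p\cdot i\cdot t)=\inf(g\cdot t).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:ff}
If \eqref{C} holds, then $t^\sharp=a\cdot\hT t$. If \eqref{C} or \eqref{No} holds, then $h:X\to VX$ is fully faithful for every $X$.
\end{proposition}
\begin{proof}
The rule $t\mapsto a\cdot\hT t$ satisfies (A1) and (A2), and it lies below every adherence. Under \eqref{C},
\[
 a\cdot\hT(a\cdot\hT t)=a\cdot\hT a\cdot\hT\hT t\le a\cdot m\cdot\hT\hT t\le a\cdot\hT t\cdot m .
\]
So this rule is $\sharp$, and $1^\sharp=a$.

Now assume \eqref{No}. It suffices to find one adherence with $1^\mu=a$. Put
\[
 t^\mu=(a\cdot m)/\hT(t\bs a).
\]
Then $a\le1^\mu\le1^\mu\cdot\hT a\cdot Te\le a$. If $t\cdot r\le t'$, then $r\cdot(t'\bs a)\le t\bs a$, which gives (A2). For (A3), let $s=t\bs a$. From $t^\mu\cdot\hT s\le a\cdot m_X$ we get $\hT s\cdot m_X^\circ\le t^\mu\bs a$. Hence $t^{\mu\mu}\cdot\hT\hT s\cdot(Tm_X)^\circ\le a\cdot m_X$, that is,
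\[
 t^{\mu\mu}\cdot\hT\hT s\le a\cdot m_X\cdot Tm_X=a\cdot m_X\cdot m_{TX}.
\]
By \eqref{No},
\[
 t^{\mu\mu}\cdot m_Z^\circ\cdot\hT s=t^{\mu\mu}\cdot\hT\hT s\cdot m_{TX}^\circ\cdot\hT1_{TX}
 \le a\cdot m_X\cdot\hT\hT1_X\le a\cdot m_X .
\]
Thus $t^{\mu\mu}\cdot m_Z^\circ\le t^\mu$.
\end{proof}

Under \eqref{C}, therefore, $VX$ consists of the $\varphi:1\relto X$ with $a\cdot\hT\varphi\cdot e_1\le\varphi$, and its structure is $\eps\bs(a\cdot\hT\eps)$. In the setting of \citep{Hof14} this is $(\V^X)^\op$, and $\mV$ is the monad constructed there. In general, no construction of a completion can have fully faithful units.

\begin{example}\label{ex:four}
Let $\V$ be $[0,\infty]$ with addition and the reversed order. All inequalities in this example refer to the natural order. Let $TX=\mathbb N\times X$, with the monad structure induced by addition. Put $\xi_1(u)=\lceil u\rceil$, and $\xi_i(u)=u$ for $i\neq1$. Define
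\[
 \hT r((i,p),(j,q))=\begin{cases}\xi_i(r(p,q))&\text{if }i=j,\\ \infty&\text{otherwise.}\end{cases}
\]
Each $\xi_i$ is monotone and subadditive and fixes $0$ and $\infty$. Moreover $\xi_0$ is the identity and $\xi_{i+j}(u)\le\xi_i(\xi_j(u))$. So $\hT$ is a lax extension. Writing $a_i(p,q)=a((i,p),q)$, the axioms of a $\Tth$-category are
\[
 a_0(p,p)=0\qquad\text{and}\qquad a_{i+j}(p,s)\le\xi_i(a_j(p,q))+a_i(q,s).
\]
On $X=\{x,y,z,v\}$, put $a_0(p,p)=0$ for all $p$ and
\[
 a_0(x,y)=1,\quad a_2(y,z)=\tfrac12,\quad a_1(z,v)=0,\quad
 a_2(x,z)=\tfrac32,\quad a_3(y,v)=1,\quad a_3(x,v)=2 .
\]
Let all other values be $\infty$. Transitivity is non-trivial only for the triples $xyz$, $yzv$, $xyv$ and $xzv$, and there it holds with equality.

Suppose that $X$ is fully embedded in a complete $\Tth$-category $Y$. Let $p$ be the infimum of the relation $1\relto Y$ with value $\frac12$ at $y$ and $\infty$ elsewhere. Then $b_0(q,p)=\max\{b_0(q,y)-\frac12,0\}$ for all $q$, so $b_0(x,p)=\frac12$ and $b_0(p,y)\le\frac12$. Transitivity gives in turn $b_2(p,z)\le1$, $b_3(p,v)\le1$ and $b_3(x,v)\le\frac32$. This contradicts $a_3(x,v)=2$.
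\end{example}

\section{Totally complete $\Tth$-categories}\label{sect:W}

\begin{definition}
A complete representable $\Tth$-category $X$ is \emph{distributive} if
\begin{equation}\tag{D}\label{D}
 \alpha\cdot T(\inf(d\cdot r))\simeq\inf(\alpha\cdot Td\cdot\hT r)
\end{equation}
for every map $d:I\to X$ and every relation $r:Z\relto I$.
\end{definition}

When $\hT$ comes from a weak distributive law, \eqref{D} is the compatibility condition for the algebras of that law (see \citep{Gar20}).

\begin{definition}
An adherence $\mu$ on a representable $\Tth$-category $X$ is \emph{strong} if
\begin{enumerate}
\item[(A4)] $(t\cdot r)^\mu\le\ol{a\cdot\hT t\cdot\hT r}$;
\item[(A5)] $t^\mu\cdot m\le(a\cdot\hT t)^\mu$.
\end{enumerate}
\end{definition}

In these conditions $\mu$ is applied only to relations which do not depend on $\mu$. So they pass to pointwise infima, and there is a least strong adherence $t\mapsto t^\flat$. We put $WX=V_\flat X$. By (A4) with $r=1$ and Lemma \ref{lem:closure}, a strong adherence satisfies
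\begin{equation}\label{eq:strong}
 t^\mu=\ol{a\cdot\hT t}.
\end{equation}

\begin{lemma}\label{lem:Wdist}
For $X$ representable, $WX$ is distributive and $h:X\to WX$ is a pseudo-homomorphism.
\end{lemma}
\begin{proof}
We use \eqref{eq:formulas} throughout. By (A5) and (A3),
\[
 \eps^\flat\cdot m\le(a\cdot\hT\eps)^\flat\le\eps^{\flat\flat}\le\eps^\flat\cdot m .
\]
Hence $\nu\cdot m=\nu\cdot T\nu$, and $WX$ is representable. Since $1\le a_0\le\ol1$, \eqref{eq:strong} gives
\[
 \eps\cdot\nu\cdot Th=1^\flat=\ol a=\ol{a_0}\cdot\alpha=\ol1\cdot\alpha=\eps\cdot h\cdot\alpha .
\]
So $h$ is a pseudo-homomorphism. Finally, let $d:I\to WX$ and $r:Z\relto I$, and put $t=\eps\cdot d$. Composed with $\eps$, the two sides of \eqref{D} become $(t\cdot r)^\flat$ and $\ol{t^\flat\cdot\hT r}$. These are equal by (A2), (A4) and Lemma \ref{lem:closure}.
\end{proof}

\begin{lemma}\label{lem:Wextend}
Let $f:X\to Y$ be a pseudo-homomorphism with $Y$ distributive. Then the adherence $t\mapsto t^f$ is strong, and $\tilde f:WX\to Y$ is a pseudo-homomorphism.
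\end{lemma}
\begin{proof}
We have $b_0\cdot\beta\cdot Tf=b_0\cdot f\cdot\alpha=b_0\cdot f\cdot a$. So \eqref{D} and \eqref{eq:inf2} give
\begin{equation}\label{eq:lambda}
 \beta\cdot T(\lambda(t))\simeq\inf(\beta\cdot Tf\cdot\hT t)\simeq\lambda(a\cdot\hT t).
\end{equation}
Applying \eqref{D} with $d=\lambda(t)$, we get
\[
 \beta\cdot T(\lambda(t\cdot r))\simeq\inf\bigl(\beta\cdot T(\lambda(t))\cdot\hT r\bigr)\simeq\lambda(a\cdot\hT t\cdot\hT r).
\]
Since $Y$ is representable,
\[
 \beta\cdot T(\lambda(t))\cdot m\simeq\beta\cdot T\beta\cdot TT(\lambda(t))\simeq\beta\cdot T(\lambda(a\cdot\hT t)).
\]
Composing the last two formulas with $f^\circ\cdot b_0$ yields (A4) and (A5). Hence $t^\flat\le t^f$, and Lemma \ref{lem:extend} applies to $\flat$. Together with \eqref{eq:strong} and \eqref{eq:lambda}, it gives
\[
 \tilde f\cdot\nu\simeq\lambda(\eps^\flat)\simeq\lambda(a\cdot\hT\eps)\simeq\beta\cdot T\tilde f .\qedhere
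\]
\end{proof}

We call a representable $\Tth$-category $X$ \emph{totally complete} if there is a pseudo-homomorphism $p:WX\to X$ with $p\cdot h\simeq1$.

\begin{theorem}\label{thm:W}
For every lax extension, $h:X\to WX$ is the unit of a monad $\mW$ of Kock-Z\"oberlein type on $\Repr{\Tth}$. A representable $\Tth$-category is totally complete if and only if it is distributive. If $\Cts{\Tth}$ denotes the category of these $\Tth$-categories and continuous pseudo-homomorphisms, then $(\Repr{\Tth})^\mW$ is its full subcategory $\Cts{\Tth}_\sep$ of separated objects.
\end{theorem}
\begin{proof}
Let $X$ be a retract of a distributive $Y$, by means of pseudo-homomorphisms $i$ and $p$. By Lemma \ref{lem:retract}, $X$ is complete and
\begin{align*}
 \alpha\cdot T(\inf(d\cdot r))&\simeq p\cdot\beta\cdot T(\inf(i\cdot d\cdot r))
 \simeq p\cdot\inf(\beta\cdot Ti\cdot Td\cdot\hT r)\\
 &\simeq p\cdot\inf(i\cdot\alpha\cdot Td\cdot\hT r)\simeq\inf(\alpha\cdot Td\cdot\hT r).
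\end{align*}
So $X$ is distributive. In particular, every totally complete $X$ is distributive. The converse follows from Lemma \ref{lem:Wextend} with $f=1$.

Now apply Lemma \ref{lem:KZ} to $\Cts{\Tth}_\sep$ in $\Repr{\Tth}$. Lemmas \ref{lem:extend}, \ref{lem:Wdist} and \ref{lem:Wextend} provide the left adjoint and (a). We have just checked (b), and (c) holds as in Theorem \ref{thm:V}.
\end{proof}

If $h$ is fully faithful, it follows that $X$ is totally complete exactly when $h$ has a right adjoint in $\Repr{\Tth}$. This is the definition used in \citep{Hof14}.

We say that $\mV$ \emph{restricts} if $V$ maps $\Repr{\Tth}$ into itself, and $h_X$ and $w_X$ are pseudo-homomorphisms for representable $X$. If $\sharp=\flat$ on every representable $X$, then $\mV$ restricts and its restriction is $\mW$. Indeed, for both monads the action on morphisms and the multiplication are given by continuous extension.

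\begin{proposition}\label{prop:CN}
If \eqref{C} and \eqref{N} hold, then $t^\flat=t^\sharp=a\cdot\hT t$ on every representable $X$. Hence $\mV$ restricts to $\mW$, and the units are fully faithful.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:ff}, $t^\sharp=a\cdot\hT t$. Condition (A4) follows from \eqref{C}. For (A5),
\[
 a\cdot\hT t\cdot m=a\cdot m\cdot\hT\hT t=a\cdot\hT a\cdot\hT\hT t=(a\cdot\hT t)^\sharp .\qedhere
\]
\end{proof}

\section{Totally cocomplete $\Tth$-categories and duality}\label{sect:dual}

We define total cocompleteness by weighted colimits, as in \citep{Hof11} and \citep[Section 3]{Hof14}. A \emph{weight} from a $\Tth$-category $(I,d)$ to a $\Tth$-category $(A,c)$ is a relation $\varphi:TI\relto A$ with $\varphi\cdot\hT d\le\varphi\cdot m$ and $c\cdot\hT\varphi\le\varphi\cdot m$. A \emph{colimit} of a $\Tth$-functor $f:I\to X$ with weight $\varphi$ is a $\Tth$-functor $g:A\to X$ such that
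\begin{equation}\label{eq:colim}
 a\cdot Tg=(a\cdot Tf)/(\hT\varphi\cdot m^\circ)=(a\cdot Tf\cdot m)/\hT\varphi .
\end{equation}
It is unique up to $\simeq$. We call $X$ \emph{totally cocomplete} if it has all such colimits. These $\Tth$-categories, with the $\Tth$-functors preserving colimits, form the category $\Cocts{\Tth}$.

\begin{proposition}\label{prop:cocomplete}
For a $\Tth$-category $X$, the following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is totally cocomplete.
\item[(ii)] $X$ is representable, and for every map $f:I\to X$ and every $r:I\relto Z$ there is a map $g=\sup(f,r):Z\to X$ with
\[
 a_0\cdot g=(a_0\cdot f)/r\qquad\text{and}\qquad a\cdot Tg=(a\cdot Tf)/\hT r .
\]
\item[(iii)] $X$ is representable and $X^\op$ is a totally complete $\Tth^\circ$-category.
\end{enumerate}
A $\Tth$-functor between such $\Tth$-categories preserves colimits if and only if it is a pseudo-homomorphism whose dual is continuous.
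\end{proposition}
\begin{proof}
(ii)$\Leftrightarrow$(iii). After transposition, the first equation says that $g$ is an infimum of $f\cdot r^\circ$ in $(X^\op)_0$. The second says that $\alpha\cdot Tg$ is an infimum of $\alpha\cdot Tf\cdot(\hT r)^\circ$. By Lemma \ref{lem:complete}, (ii) means that $X^\op$ is distributive. Now use Theorem \ref{thm:W}.

(ii)$\Rightarrow$(i). Given $f$ and $\varphi$, put $g=\sup(\alpha\cdot Tf,\varphi)$. Then \eqref{eq:colim} holds, because $a\cdot T\alpha\cdot TTf=a\cdot Tf\cdot m$. Moreover, $g\cdot c\cdot\hT\varphi\le g\cdot\varphi\cdot m\le a\cdot Tf\cdot m$. So $g\cdot c\le a\cdot Tg$, and $g$ is a $\Tth$-functor.

(i)$\Rightarrow$(ii). For every $r$ we have
\[
 \hT(e^\circ\cdot\hT r)=(Te)^\circ\cdot\hT\hT r\le(Te)^\circ\cdot m^\circ\cdot\hT r\cdot m=\hT r\cdot m .
\]
Also $\hT r\le\hT(e^\circ\cdot\hT r\cdot e)=\hT(e^\circ\cdot\hT r)\cdot Te$ and $Te\le m^\circ$. Therefore
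\begin{equation}\label{eq:discrete}
 \hT(e^\circ\cdot\hT r)\cdot m^\circ=\hT r .
\end{equation}
It follows that $\Delta I=(I,e^\circ\cdot\hT1)$ is a $\Tth$-category, that $e^\circ\cdot\hT r$ is a weight from $\Delta I$ to $\Delta Z$, and that $\hT1_I$ is a weight from $\Delta I$ to $FI$. Every map $f:\Delta I\to X$ is a $\Tth$-functor, since $f\cdot e^\circ\cdot\hT1\le e^\circ\cdot\hT f\le a\cdot Tf$.

Let $\alpha$ be the colimit of $1:\Delta X\to X$ with weight $\hT1$. Since $1\le\hT\hT1$ and $a\cdot m\cdot\hT\hT1\le a\cdot m$, we have
\[
 a\cdot T\alpha=(a\cdot m)/\hT\hT1=a\cdot m .
\]
Composing with $e_{TX}$ gives $a_0\cdot\alpha=a$. The displayed equation then says that $X$ is representable.

Let $g$ be the colimit of $f:\Delta I\to X$ with weight $e^\circ\cdot\hT r$. By \eqref{eq:discrete}, $a\cdot Tg=(a\cdot Tf)/\hT r$. Composing with $e$ gives $a_0\cdot g=(a\cdot Tf)/(e^\circ\cdot\hT r)$. It remains to see that, for $s:Z\relto X$,
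\[
 s\cdot e^\circ\cdot\hT r\le a\cdot Tf\iff s\cdot r\le a_0\cdot f .
\]
For ``$\Rightarrow$'', compose with $e$. For ``$\Leftarrow$'', note that $s\cdot e^\circ\cdot\hT r\le e^\circ\cdot\hT(s\cdot r)\le a\cdot\hT a_0\cdot Tf=a\cdot Tf$.

We turn to morphisms. Every colimit has the form $\sup(\alpha\cdot Tf,\varphi)$, so it is preserved by a pseudo-homomorphism with continuous dual. Conversely, $\sup(f,r)$ and $\alpha\cdot Tf$ are the colimits of $f:\Delta I\to X$ with weights $e^\circ\cdot\hT r$ and $\hT1$. So a $\Tth$-functor which preserves colimits preserves both.
\end{proof}

\begin{lemma}\label{lem:coretract}
A retract $X$ of a totally cocomplete $\Tth$-category $Y$ is totally cocomplete.
\end{lemma}
\begin{proof}
Let $p\cdot i\simeq1$, and let $g$ be the colimit of $i\cdot f$ with weight $\varphi$. As $i$ is fully faithful,
\[
 (a\cdot Tf\cdot m)/\hT\varphi=i^\circ\cdot b\cdot Tg\le(p\cdot i)^\circ\cdot a\cdot T(p\cdot g)=a\cdot T(p\cdot g).
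\]
Composing $b\cdot Tg\cdot\hT\varphi\le b\cdot T(i\cdot f)\cdot m$ with $e$ gives $g\cdot\varphi\le b\cdot T(i\cdot f)$. Hence $p\cdot g\cdot\varphi\le a\cdot Tf$, and
\[
 a\cdot T(p\cdot g)\cdot\hT\varphi\le a\cdot\hT a\cdot TTf\le a\cdot Tf\cdot m .
\]
So $p\cdot g$ is the colimit of $f$.
\end{proof}

For a $\Tth$-category $X$ we put
\[
 PX=\bigl(W((MX)^\op)\bigr)^\op\qquad\text{and}\qquad y=h\cdot e:X\to MX\to PX,
\]
where $W$ is formed over $\Tth^\circ$.

\begin{theorem}\label{thm:dual}
For every lax extension, $y$ is the unit of a monad $\mP$ of Kock-Z\"oberlein type on $\Cat{\Tth}$. Duality is an isomorphism $\Cocts{\Tth}\cong\Cts{\Tth^\circ}$, and
\[
 (\Cat{\Tth})^\mP\cong\Cocts{\Tth}_\sep\cong\Cts{\Tth^\circ}_\sep\cong(\Repr{\Tth^\circ})^\mW
\]
over $\SET$. These categories are monadic over $\SET$ and over $\SET^\mT$.
\end{theorem}
\begin{proof}
The statements about duality and $\mW$ are Proposition \ref{prop:cocomplete} and Theorem \ref{thm:W}. Together with Proposition \ref{prop:M}, they show that every $\Tth$-functor $f:X\to Y$, with $Y$ in $\Cocts{\Tth}_\sep$, has a unique extension $\tilde f:PX\to Y$ along $y$ which preserves colimits.

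We apply Lemma \ref{lem:KZ} to $\Cat{\Tth}$ with the order reversed. Let $g:PX\to Y$ be a $\Tth$-functor with $f\preceq g\cdot y$. Lemma \ref{lem:alpha}, applied to $g\cdot h:MX\to Y$, gives
\[
 f'=\beta\cdot Tf\preceq\beta\cdot T(g\cdot h)\cdot Te\preceq g\cdot h\cdot m\cdot Te=g\cdot h .
\]
The map $g$ is an enriched functor between the underlying categories of the duals. So Lemma \ref{lem:extend}(3), over $\Tth^\circ$, gives $\tilde f\preceq g$. This is (a). Condition (b) follows from Lemma \ref{lem:coretract}. Condition (c) is proved as in Theorem \ref{thm:V}, with colimits in place of infima.

For monadicity we describe $\Cts{\Tth}_\sep$ by equations; the same description applies to $\Tth^\circ$. Separated complete $\V$-categories, with the $\V$-functors preserving infima, are the algebras $\inf:\V^X\to X$ of the $\V$-powerset monad (see \citep{PT89,Stu06}). Suppose that $X$ also has a $\mT$-algebra structure $\alpha$ and that the equations \eqref{D} hold. Taking $d=1$ and $r=a_0$ gives $\alpha=\inf(\alpha\cdot\hT a_0)$, hence $\alpha\cdot\hT a_0\le a_0\cdot\alpha$. By Lemmas \ref{lem:alpha} and \ref{lem:complete}, $(X,a_0\cdot\alpha)$ is distributive.

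Thus our categories consist of sets with two algebra structures related by equations. The forgetful functor to $\SET$ therefore creates coequalisers of pairs which have a split coequaliser in $\SET$. It has the left adjoint $P\Delta$, so it is monadic by Beck's theorem. Finally, a functor over $\SET$ between categories monadic over $\SET$ is monadic (see \citep{Lin69}).
\end{proof}

In the setting of \citep{Hof14}, $\mP$ has the same algebras as the presheaf monad and is therefore isomorphic to it. We also recover the connection with injectivity from \citep{Hof11}. Here $X$ is \emph{injective} if every $\Tth$-functor into $X$ extends, up to $\simeq$, along every fully faithful $\Tth$-functor.

\begin{corollary}
Every totally cocomplete $\Tth$-category is injective. If \eqref{C} and \eqref{No} hold, then every $y:X\to PX$ is fully faithful, and the injective $\Tth$-categories are exactly the duals of the totally complete $\Tth^\circ$-categories.
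\end{corollary}
\begin{proof}
Let $i:(I,d)\to(A,c)$ be fully faithful. Then $c\cdot Ti$ is a weight. The corresponding colimit $g$ of $f:I\to X$ is $\sup(\alpha\cdot Tf,c\cdot Ti)$. Hence $a_0\cdot g\cdot i=(a\cdot Tf)/d=a_0\cdot f$, that is, $g\cdot i\simeq f$.

Assume \eqref{C} and \eqref{No}, and put $q=\hT a\cdot m^\circ\cdot\hT1$. Then $1\le q$ and $e^\circ\cdot q=a$. Using $\hT1\cdot m^\circ\le m^\circ\cdot\hT1$ and $m\cdot m_T=m\cdot Tm$, we find
\begin{align*}
 q\cdot q&=\hT a\cdot\hT\hT a\cdot m_T^\circ\cdot\hT1\cdot m^\circ\cdot\hT1
 \le\hT a\cdot Tm\cdot(Tm)^\circ\cdot m^\circ\cdot\hT1\le q,\\
 m\cdot\hT q&=m\cdot\hT\hT a\cdot(Tm)^\circ\cdot\hT\hT1\le\hT a\cdot m^\circ\cdot m\cdot\hT\hT1\le q\cdot m .
\end{align*}
So $q$ is one of the structures considered in Proposition \ref{prop:M}, and $e:X\to MX$ is fully faithful. So is $h:MX\to PX$, by Proposition \ref{prop:CN} for $\Tth^\circ$; for a pseudo-homomorphism this property depends only on the underlying enriched functor. An injective $X$ is therefore a retract of $PX$, and Lemma \ref{lem:coretract} applies.
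\end{proof}

\section{The Kleisli category and the restriction problem}\label{sect:Kleisli}

Let $(\mD,\mu)$ be either $(\mW,\flat)$ or, if $\mV$ restricts, $(\mV,\sharp)$. For representable $X$ and $Y$, we identify a pseudo-homomorphism $f:X\to DY$ with the relation $\psi=\eps\cdot f:X\relto Y$, and call $\psi$ a \emph{Kleisli relation}. By Lemma \ref{lem:alpha} and \eqref{eq:formulas}, the Kleisli relations are the closed $\psi$ with
\begin{equation}\label{eq:Kleisli}
 \psi\cdot a_0\le\psi\qquad\text{and}\qquad\psi^\mu=\psi\cdot\alpha .
\end{equation}
They are $\V$-distributors from $X_0$ to $Y_0$, since also $b_0\cdot\psi\le\ol\psi=\psi$. By \eqref{eq:formulas} and Lemma \ref{lem:extend}, the identity on $X$ in the Kleisli category is $\ol{1_X}$, and the composite of $\psi$ and $\chi$ is $\ol{\chi\cdot\psi}$.

We call $\mD$ \emph{relational} if these are always $a_0$ and $\chi\cdot\psi$. In other words, $f\mapsto\eps\cdot f$ is a functor from the Kleisli category to the category $\Dist{\V}$ of $\V$-categories and $\V$-distributors.

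Since $DY$ is representable, $t^{\mu\mu}=t^\mu\cdot m$ for every $t:Z\relto Y$. Hence $t^\mu$ is a Kleisli relation $FZ\relto Y$. Conversely, a Kleisli relation $\psi:FZ\relto Y$ satisfies $\psi=\psi\cdot m\cdot Te=\psi^\mu\cdot Te=(\psi\cdot e)^\mu$. For such $\psi$, therefore,
\begin{equation}\label{eq:free}
 t\le\psi\cdot e\quad\Longrightarrow\quad t^\mu\le\psi .
\end{equation}
The next lemma recovers the lax extension from the monad.

\begin{lemma}\label{lem:collage}
Suppose that $h:X\to DX$ is fully faithful for all representable $X$. Then, for every $r:Z\relto I$, we have $(e\cdot r)^\mu=\hT r$ in $FI$. In particular, $\hT r$ is a Kleisli relation $FZ\relto FI$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:closure}, $(e\cdot r)^\mu\ge m\cdot Te\cdot\hT r=\hT r$.

Let $C$ be the disjoint union of $Z$ and $I$, with injections $i:Z\to C$ and $j:I\to C$. Then $q=1_C\vee(j\cdot r\cdot i^\circ)$ is a $\V$-category structure on $C$ with $j^\circ\cdot q\cdot i=r$. Put $Y=D(TC)$. The map $f=h\cdot Tj:FI\to Y$ is a pseudo-homomorphism, so $t^\mu\le t^f$ for all $t$, by Lemma \ref{lem:extend} or Lemma \ref{lem:Wextend}. The map $g=h\cdot e:C\to Y$ is a $\V$-functor, and
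\[
 f\cdot e\cdot r=g\cdot j\cdot r\le g\cdot q\cdot i\le b_0\cdot g\cdot i .
\]
Hence $g\cdot i\preceq\inf(f\cdot e\cdot r)$. By \eqref{eq:order}, and because $h$ is fully faithful,
\[
 (e\cdot r)^\mu\le(e\cdot r)^f\le f^\circ\cdot b\cdot T(g\cdot i)
 =(Tj)^\circ\cdot\hT q\cdot m\cdot Te\cdot Ti=\hT r .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:VW}
If $\mV$ restricts and its units at representable $\Tth$-categories are fully faithful, then $\sharp=\flat$ on every representable $X$. Hence the restriction is $\mW$.
\end{proposition}
\begin{proof}
Let $r:Z\relto I$ and $t:I\relto X$. The Kleisli relations $\hT r$, $\hT t$ and $a=1^\sharp:FX\relto X$ have the composite $\psi=\ol{a\cdot\hT t\cdot\hT r}$. As $t\cdot r\le\psi\cdot e$, \eqref{eq:free} gives (A4). In particular $t^\sharp=\ol{a\cdot\hT t}$. Therefore $t^\sharp\cdot m=t^{\sharp\sharp}=(a\cdot\hT t)^\sharp$, which is (A5).
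\end{proof}

\begin{theorem}\label{thm:sharp}
For every lax extension, the following are equivalent.
\begin{enumerate}
\item[(i)] \eqref{C} and \eqref{N} hold.
\item[(ii)] $\mV$ restricts to $\Repr{\Tth}$, and the restriction is relational.
\item[(iii)] $\mW$ is relational.
\end{enumerate}
In this case $\mW$ is the restriction of $\mV$, and its Kleisli morphisms from $X$ to $Y$ are the $\V$-distributors $\psi$ from $X_0$ to $Y_0$ with $\psi\cdot a=b\cdot\hT\psi$.

If \eqref{C} is known to hold, then $\mV$ restricts if and only if \eqref{N} holds.
\end{theorem}
\begin{proof}
(i)$\Rightarrow$(ii). By Proposition \ref{prop:CN}, $\mV$ restricts to $\mW$, and we have $\psi^\sharp=b\cdot\hT\psi$ and $\ol1=a_0$. A distributor with $\psi\cdot a=b\cdot\hT\psi$ is closed, because $\ol\psi=\psi\cdot a\cdot e=\psi$. So \eqref{eq:Kleisli} gives the stated description of the Kleisli relations. If $\chi$ is a Kleisli relation from $Y$ to $(Z,c)$, then
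\[
 \chi\cdot\psi\cdot a=\chi\cdot b\cdot\hT\psi=c\cdot\hT\chi\cdot\hT\psi=c\cdot\hT(\chi\cdot\psi).
\]
Hence $\chi\cdot\psi$ is closed.

If $\mD$ is relational, then \eqref{eq:Kleisli} applied to $\ol1=a_0$ gives $1^\mu=a$, so the units are fully faithful. Thus (ii)$\Rightarrow$(iii) follows from Proposition \ref{prop:VW}.

(iii)$\Rightarrow$(i). By the preceding observation, Lemma \ref{lem:collage} applies. For composable $r$ and $s$, the composite $\hT s\cdot\hT r$ is a Kleisli relation, and $e\cdot s\cdot r\le\hT s\cdot\hT r\cdot e$. By \eqref{eq:free},
\[
 \hT(s\cdot r)=(e\cdot s\cdot r)^\flat\le\hT s\cdot\hT r .
\]
This proves \eqref{C}. Next, let $r:Z\relto I$. The structure $\hT1\cdot m=1_{TI}^\flat$ of $FI$ is a Kleisli relation $FTI\relto FI$. So $\psi=\hT1\cdot m\cdot\hT\hT r$ is a Kleisli relation $FTZ\relto FI$, and $\psi\cdot e\ge m\cdot e\cdot\hT r=\hT r$. By \eqref{eq:Kleisli} and \eqref{eq:free},
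\[
 \hT r\cdot m=(\hT r)^\flat\le\psi .
\]
This proves \eqref{N}.

Finally, suppose that \eqref{C} holds and $\mV$ restricts. Proposition \ref{prop:ff} and Lemma \ref{lem:collage} give $\hT r\cdot m=(\hT r)^\sharp=\hT1\cdot m\cdot\hT\hT r$.
\end{proof}

\begin{remark}
Without \eqref{C}, the second half of (ii) cannot be omitted. Take the identity monad, the quantale of Example \ref{ex:four}, and $\hT r=\min\{r,1\}$. All $\Tth$-categories are representable and all $\Tth$-functors are pseudo-homomorphisms, so $\mV$ restricts. However, \eqref{C} fails.
\end{remark}

For normalised topological theories no such qualification is needed.

\begin{theorem}\label{thm:strict}
Let $(\mT,\V,\xi)$ be a normalised topological theory and $\hT=T_\xi$. Then $\mV$ restricts to $\Repr{\Tth}$ if and only if the theory is strict.
\end{theorem}
\begin{proof}
A strict theory satisfies \eqref{C} and \eqref{N}. Conversely, suppose that $\mV$ restricts. Let $E$ be the one-point set with $a$ constant equal to $k$. Since $\xi\cdot Tk=k$, Lemma \ref{lem:alpha} shows that $E$ is a representable $\Tth$-category.

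Identify relations $t:Z\relto E$ with functions $Z\to\V$. Then $a\cdot T_\xi t=\xi\cdot Tt$. This rule satisfies (A3), because $\xi\cdot T\xi\le\xi\cdot m$. Hence $t^\sharp=\xi\cdot Tt$, and every $t$ is closed because $\xi\cdot e=1$.

As $VE$ is representable, $t^{\sharp\sharp}=t^\sharp\cdot m$. For the identity function of $\V$ this says that $\xi\cdot T\xi=\xi\cdot m$. So \eqref{No} holds. By Propositions \ref{prop:ff} and \ref{prop:VW}, $\sharp$ is strong on $E$. Condition (A4) now reads
\[
 \xi\cdot T(t\cdot r)\le(\xi\cdot Tt)\cdot T_\xi r .
\]
Let $Z=\V\times\V$ and $t=\pi_2$. Let $r:Z\relto Z$ have the values of $\pi_1$ on the diagonal and $\bot$ elsewhere. Then $t\cdot r=\otimes$. Since $\varphi\mapsto\xi\cdot T\varphi$ commutes with direct images, $T_\xi r$ has the values of $\xi\cdot T\pi_1$ on the diagonal and $\bot$ elsewhere. We obtain $\xi\cdot T(\otimes)\le(\xi\cdot T\pi_1)\otimes(\xi\cdot T\pi_2)$, so the theory is strict.
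\end{proof}

\begin{examples}
(1) The word monad, with $\xi(v_1,\dots,v_n)=v_1\otimes\dots\otimes v_n$, is a strict theory over every commutative quantale, and $T1=\mathbb N$. So (H1)--(H3) hold for quantale-enriched multicategories. For $\V=2$, the set $VX$ consists of the up-sets of $X_0$, and
\[
 \nu(A_1,\dots,A_n)=\{x\mid(x_1,\dots,x_n)\to x\text{ for some }x_i\in A_i\}.
\]
Theorem \ref{thm:dual} then returns the familiar descriptions of unital quantales as algebras over multi-ordered sets, ordered monoids and monoids.

(2) Let $\mT$ be the ultrafilter monad, let $\V=[0,1]$ carry a left-continuous t-norm, and let $\xi$ be Euclidean convergence. The condition on direct images does not involve the tensor, and a left-continuous t-norm is lower semicontinuous. So this is a normalised topological theory, and it is strict exactly when $\otimes$ is continuous. Thus $\mV$ exists, with fully faithful unit, for every left-continuous t-norm. It restricts to representable spaces only for the continuous ones.

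(3) In (2), take the nilpotent minimum: $u\otimes v=\min\{u,v\}$ if $u+v>1$, and $u\otimes v=0$ otherwise. For $E$ as in the last proof, $VE$ has the underlying set $[0,1]$. We claim that $WE$ has the underlying set $[\frac12,1]$.

The rule $t^\mu=\frac12\vee(\xi\cdot Tt)$ is an adherence satisfying (A5). It also satisfies (A4), because $\frac12\vee(u\otimes v)=\frac12\vee\min\{u,v\}$ and \eqref{C} holds for the minimum. Conversely, let any strong adherence on $E$ be given. Apply (A4) to the $r$ and $t$ of the last proof, at an ultrafilter containing all the sets $\{(u,u)\mid\frac12<u<\frac12+\delta\}$ with $0<\delta\le\frac12$. This gives $\frac12\le\ol{\frac12\otimes\frac12}=\ol0$. So all closed values are at least $\frac12$, and $\mu=\flat$.
\end{examples}

\end{document}
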